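\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amssymb,amsfonts,hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Psef}{Psef}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\begin{document}
\title[Effective surfaces on abelian fourfolds]{Weil classes, the Hodge index theorem\\
and effective surfaces on abelian fourfolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We determine the pseudoeffective cone of surfaces on every complex abelian fourfold.
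It is generated by the Hodge classes which satisfy the Hodge-Riemann relations of a surface.
We describe it by explicit inequalities whenever there are exceptional Hodge classes.
The main step is a cubic operation on effective cycles which increases their Weil component.
\end{abstract}
\maketitle

\section{Introduction and results}
The Hodge conjecture predicts the linear span of the classes of subvarieties, but not which classes in this span are effective.
We treat the second problem for complex abelian varieties of dimension four, the first dimension in which the answer is not classical.

Let $X=V/\Gamma$ be an abelian variety. We identify its cohomology classes with constant forms on $V$.
Write $B^p(X)\subset H^{2p}(X,\R)$ for the real span of the rational Hodge classes, and $\Psef^p(X)\subset B^p(X)$ for the \emph{pseudoeffective cone}, i.e.\ the closed convex cone generated by the subvarieties of codimension $p$.
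For divisors and for curves, a Hodge class is pseudoeffective if and only if it is semipositive as a form.

In the other codimensions, the comparison of effective cycles with positive forms goes back to Lawson \cite{Lawson}.
A systematic study of the cones was begun by Debarre, Ein, Lazarsfeld and Voisin \cite{DELV}.
They computed $\Psef^p$ for the powers of an elliptic curve with complex multiplication, and $\Psef^2$ for the square of a very general principally polarized abelian variety.
In both cases the cone is generated by products of nef divisors and consists of all strongly positive Hodge classes.
Rempel \cite{Rempel} compared these cones on higher powers of a very general abelian variety.

In all these examples the Hodge ring is generated by divisors.
Some fourfolds carry further Hodge classes, called \emph{exceptional}, which are accounted for by the classes of Weil (see \cite{MZ}).
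After the first cases due to Schoen \cite{Schoen}, Markman \cite{Markman} proved that these are always algebraic.
His theorem says that $\Psef^2(X)$ has non-empty interior in $B^2(X)$, but it does not tell how large this cone is.
To our knowledge the cone was not known for any abelian fourfold with exceptional classes.
We answer the following question.

\smallskip
\begin{center}
\begin{tabular}{p{10cm}r}
\textit{Let $X$ be an arbitrary complex abelian fourfold. Which Hodge classes in $H^4(X,\R)$ are pseudoeffective?}&\qquad(Q)
\end{tabular}
\end{center}
\smallskip

The class $\alpha$ of an irreducible surface in $X$ has two elementary properties.
The Hermitian form $\alpha\eta\bar\eta$ is positive semidefinite on $H^{2,0}(X)$, and the quadratic form $\alpha\gamma^2$ has at most one positive eigenvalue on $H^{1,1}(X,\R)$.
We call a real $(2,2)$-class with these properties a \emph{Hodge-Riemann class} (see Definition \ref{Def:HR}).
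It matters that $\gamma$ runs through all real $(1,1)$-classes, and not only through the algebraic ones.
Our main result says that there is no other obstruction.

\smallskip\noindent
\textbf{Theorem \ref{Thm:Main}.}
\textit{Let $X$ be a complex abelian fourfold. Every Hodge-Riemann class in $B^2(X)$ is pseudoeffective, and these classes generate $\Psef^2(X)$ as a closed convex cone.}

\smallskip\noindent
In particular one obtains an effective form of the Hodge conjecture.

\smallskip\noindent
\textbf{Corollary \ref{Cor:Effective}.}
\textit{Let $\alpha\in H^4(X,\Q)$ be a Hodge class on an abelian fourfold. If $\alpha\eta\bar\eta$ is positive definite on $H^{2,0}(X)$ and $\alpha\gamma^2$ has signature $(1,15)$ on $H^{1,1}(X,\R)$, then a positive multiple of $\alpha$ is the class of an effective cycle.}

\smallskip
The essential case is that of Weil type.
Suppose that an imaginary quadratic field $k\subset\End_\Q(X)$ acts on $V$ with multiplicities $(2,2)$.
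In suitable coordinates, a compatible polarization is $\theta=\sum\omega_j$ with $\omega_j=i\,dz_jd\bar z_j$, and the real Weil classes are the forms $cw+\bar c\bar w$ with $w=dz_1dz_2d\bar z_3d\bar z_4$ and $c\in\C$.

\smallskip\noindent
\textbf{Theorem \ref{Thm:Weil}.}
\textit{On any abelian fourfold of Weil type, the class $\frac12\theta^2+cw+\bar c\bar w$ is pseudoeffective if and only if $|c|\leq1$.}

\smallskip\noindent
There is no restriction on $k$ or on the discriminant.
We use Markman's theorem only to know that some $c\neq0$ occurs.
Given three surfaces in $X$, we then consider the locus of centers of equilateral triangles with one vertex on each surface, where the rotation by $2\pi/3$ is taken in $k\otimes\R$.
On classes, this replaces $c$ by
\[
c\,\frac{6+|c|^2}{5+2|c|^2},
\]
and iteration carries every small non-zero $c$ towards the unit circle.
The idea of improving several weak copies of an object to a single better one is borrowed from entanglement distillation \cite{Bennett}.

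The proof of Theorem \ref{Thm:Main} also yields the cone explicitly.
By \cite{MZ} there are three cases.
\begin{itemize}
\item[(i)] If $X$ has no exceptional classes, then $\Psef^2(X)$ is generated by the products of two nef divisor classes (Proposition \ref{Prop:Divisors}).
\item[(ii)] If $X$ has exceptional classes and $\End_\Q(X)$ is commutative, then every class in $B^2(X)$ has the form $\sum_{i<j}a_{ij}\omega_i\omega_j+cw+\bar c\bar w$. It is pseudoeffective if and only if all $a_{ij}\geq0$ and
\[
|c|^2\leq\min\{a_{12}a_{34},\,a_{13}a_{24},\,a_{14}a_{23}\}
\]
(Proposition \ref{Prop:Commutative}).
\item[(iii)] If $\End_\Q(X)$ is a definite quaternion algebra over $\Q$, then $B^2(X)$ is the space of pairs $(t,q)$ with $t\in\R$ and $q$ a traceless real symmetric $3\times3$ matrix. The cone is given by $-t\mathbf 1\leq q\leq t\mathbf 1$ (Proposition \ref{Prop:Quaternion}).
\end{itemize}
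The Hodge index theorem was used as an obstruction to approximation by cycles by Babaee and Huh \cite{BabaeeHuh}.
Its converse for \emph{irreducible} surfaces in products of projective spaces and in Grassmannians is studied in \cite{HHMWW}.
Our results concern effective cycles, and we make no claim about irreducibility.

Section \ref{Sect:HR} collects the properties of Hodge-Riemann classes.
Section \ref{Sect:Div} treats the classes in the span of products of divisors.
The cubic operation is the subject of Section \ref{Sect:Weil}.
In Section \ref{Sect:Cone} we compute the remaining cones and answer (Q).

\section{Hodge-Riemann classes and positivity}\label{Sect:HR}
We begin with the standard ways of producing pseudoeffective classes.
An element $f\in\Hom(Y,X)\otimes\R$ is a linear map between the universal covers, so it defines a pull-back $f^*$ on constant forms.

\begin{lemma}\label{Lem:Operations}
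Let $X$ and $Y$ be abelian varieties.
\begin{itemize}
\item[(i)] Pseudoeffective classes are preserved by cup products, by push-forward under homomorphisms, and by $f^*$ for all $f\in\Hom(Y,X)\otimes\R$.
\item[(ii)] If $\theta$ is a polarization of $X$ and $\beta$ is a real linear combination of classes of subvarieties of codimension two, then $\theta^2+\epsilon\beta$ is pseudoeffective for small $|\epsilon|$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) The claim on push-forward is clear.
For products, and for pull-back by a homomorphism, take general translates and apply \cite{Kleiman}.
By scaling, this gives the case $f\in\Hom(Y,X)\otimes\Q$.
The general case follows since $f^*$ depends continuously on $f$ and the cones are closed.

(ii) A subvariety $Z$ of codimension two is a component of a proper intersection of two divisors of class $m\theta$, for some $m$.
So both $[Z]$ and $m^2\theta^2-[Z]$ are effective.
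\end{proof}

From now on $\dim X=4$.
We omit wedge signs and put $dz_{ij}:=dz_idz_j$ and $\omega_j:=i\,dz_jd\bar z_j$, so that $dz_{ij}d\bar z_{ij}=\omega_i\omega_j$.
Once coordinates are chosen, we identify forms of top degree with numbers by $\omega_1\omega_2\omega_3\omega_4=1$.

\begin{definition}\label{Def:HR}
A real $(2,2)$-form $\alpha$ on $V$ is a \textup{Hodge-Riemann class} if
\begin{itemize}
\item[(H1)] $\alpha\eta\bar\eta\geq0$ for all $(2,0)$-forms $\eta$, and
\item[(H2)] the quadratic form $\gamma\mapsto\alpha\gamma^2$ on real $(1,1)$-forms has at most one positive eigenvalue.
\end{itemize}
\end{definition}

These conditions are closed and invariant under $GL(V)$.
The class of an irreducible surface satisfies them, as one sees by pulling back to a desingularization and using the Hodge index theorem there.

Write $\alpha=\sum\alpha_{IJ}dz_Id\bar z_J$.
Then (H1) says that the Hermitian matrix $(\alpha_{IJ})$ is positive semidefinite, or equivalently that $\alpha$ is a sum of forms $\eta\bar\eta$.
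In particular $\alpha$ is non-negative on every complex plane in $V$, and if $\alpha\neq0$ then $\alpha\theta^2>0$ for every K\"ahler form $\theta$.
Hence a Hodge-Riemann class satisfies, for every real $(1,1)$-form $\gamma$,
\begin{equation}\label{Eq:Index}
\alpha\theta\gamma=0\quad\Longrightarrow\quad\alpha\gamma^2\leq0 .
\end{equation}

The next lemma says that Hodge-Riemann classes are strongly positive.
The normal form and the averaging in its proof are due to Wootters \cite{Wootters}, and for $\bigwedge^2\C^4$ to Schliemann et al.\ \cite{Schliemann}.

\begin{lemma}\label{Lem:Strong}
A Hodge-Riemann class is a sum of forms $\eta\bar\eta$ with $\eta$ decomposable.
\end{lemma}
\begin{proof}
On the space $\Lambda$ of $(2,0)$-forms define a non-degenerate symmetric bilinear form by $\eta\eta'=2(\eta,\eta')\,dz_{12}dz_{34}$.
Its isotropic vectors are the decomposable forms, and $SL(V)\to SO(\Lambda)$ is surjective.
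Write $\alpha=\sum_{j=1}^6\eta_j\bar\eta_j$.
A unitary substitution of the $\eta_j$ does not change $\alpha$.
By Takagi's factorization of complex symmetric matrices we may therefore assume
\[
(\eta_i,\eta_j)=\lambda_j\delta_{ij},\qquad\lambda_1\geq\dots\geq\lambda_6\geq0 .
\]
Consider the orthonormal basis of $\Lambda$ consisting of
\[
e_1=dz_{12}+dz_{34},\qquad e_2=i(dz_{12}-dz_{34}),
\]
and of the vectors $e_3,e_4$ and $e_5,e_6$ formed in the same way from $(dz_{13},dz_{42})$ and $(dz_{14},dz_{23})$.
We claim that $\alpha':=\sum\lambda_je_j\bar e_j$ is a Hodge-Riemann class.
The $\eta_j$ with $\lambda_j=0$ span a totally isotropic subspace in the orthogonal complement of the others, and this complement is non-degenerate.
So a one-parameter subgroup of $SO(\Lambda)$ contracts them to zero and fixes the others.
By Witt's theorem, an element of $SO(\Lambda)$ then sends each remaining $\eta_j$ to $\pm\sqrt{\lambda_j}\,e_j$.
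Thus $\alpha'$ lies in the closure of the orbit of $\alpha$, which proves the claim.

For $\theta=\sum\omega_j$ and $\gamma=\omega_1+\omega_2-\omega_3-\omega_4$ we have $\alpha'\theta\gamma=0$.
So (\ref{Eq:Index}) gives
\[
0\geq\alpha'\gamma^2=4(\lambda_1+\lambda_2-\lambda_3-\lambda_4-\lambda_5-\lambda_6).
\]
In particular $\lambda_1\leq\lambda_2+\dots+\lambda_6$, so the $\lambda_j$ are the side lengths of a closed plane polygon.
That is, there are $u_j\in\C$ with $|u_j|=1$ and $\sum u_j^2\lambda_j=0$.
For each choice of signs the form $\eta=\sum\pm u_j\eta_j$ is isotropic, and the average of $\eta\bar\eta$ over all choices is $\alpha$.
\end{proof}

\section{Products of divisors}\label{Sect:Div}
This section deals with the part of $B^2(X)$ generated by divisors.
Fix a polarization $\theta$ and put $D:=\End(X)\otimes\R\subset\End_\C(V)$.
For linear forms $u=(u_1,\dots,u_n)$ on $V$ and a Hermitian $n\times n$ matrix $P$ we write
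\[
P(u):=i\sum P_{ab}\,du_ad\bar u_b .
\]

\begin{lemma}\label{Lem:Blocks}
The simple factors of $D$ define decompositions $V=\bigoplus V_j$ and $B^1(X)=\bigoplus N_j$, where $N_j$ consists of $(1,1)$-forms on $V_j$.
Write $\theta=\sum\theta_j$ accordingly.
Each $N_j$ is of one of the following kinds:
\begin{itemize}
\item[(1)] $N_j=\R\theta_j$.
\item[(2)] $N_j=\{P(u)\mid P\text{ Hermitian}\}$, for coordinates $u$ on $V_j$.
\item[(3)] $N_j=\{P(u)\mid P\text{ real symmetric}\}$, for suitable coordinates $u$ on $V_j$.
\item[(4)] $V_j=V$ and $N_j=\{P(u)+P(v)\mid P\text{ real symmetric}\}$, for suitable coordinates $u_1,u_2,v_1,v_2$ on $V$.
\end{itemize}
A factor $\R$, $\C$ or $\mathbb H$ of $D$ gives kind (1).
\end{lemma}
\begin{proof}
The algebra $D$ is stable under taking adjoints with respect to $\theta$, and $B^1(X)$ corresponds to its self-adjoint elements (see \cite[\S5.1, \S5.2]{BL}).
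Each simple factor is a matrix algebra $M_n(F)$ over $F=\R$, $\C$ or $\mathbb H$, with the conjugate transpose as involution.
If $n=1$ we get kind (1), so let $n\geq2$.
The complex dimension $d$ of $V_j$ is divisible by $n$, and by $2n$ if $F=\mathbb H$.
If $d=n$ we get kind (2) for $F=\C$ and kind (3) for $F=\R$.
Otherwise $n=2$ and $V_j=V$, and $F=\R$ gives kind (4).

It remains to exclude $D=M_2(\C)$ and $D=M_2(\mathbb H)$.
In these cases, either $X$ would be isogenous to the square of a surface whose endomorphism algebra is an imaginary quadratic field or a definite quaternion algebra, or $\End_\Q(X)$ would be a quaternion division algebra over an imaginary quadratic field.
None of these occurs, by \cite[Thm.~5]{Shimura}.
\end{proof}

We also need a theorem of St{\o}rmer and Woronowicz \cite{Stormer,Woronowicz}, in the dual form given in \cite{Horodecki}.
The \emph{partial transpose} on matrices acting on $\C^2\otimes\C^2$ is the linear map $P\otimes Q\mapsto P\otimes Q^t$.

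\begin{theorem}\label{Thm:PPT}
If a Hermitian matrix $\rho$ on $\C^2\otimes\C^2$ and its partial transpose are both positive semidefinite, then $\rho=\sum P_s\otimes Q_s$ with all $P_s$ and $Q_s$ positive semidefinite.
\end{theorem}

\noindent
Suppose that $\rho$ lies in the span of the $P\otimes Q$ with $P$ real symmetric.
Then we may take the $P_s$ real, by applying the projection $P\mapsto\Real P$, which preserves positivity, to the first factor.
The same holds for the second factor.
Note also that
\begin{equation}\label{Eq:Tensor}
P(u)Q(v)=\sum P_{ab}Q_{cd}\,du_adv_c\,d\bar u_bd\bar v_d,
\end{equation}
so that the matrix of this form in the basis $du_adv_c$ is $P\otimes Q$.

\begin{proposition}\label{Prop:Divisors}
Let $\alpha$ be a Hodge-Riemann class which is a linear combination of products of elements of $B^1(X)$.
Then $\alpha$ is a sum of products of two semipositive elements of $B^1(X)$.
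In particular, $\alpha$ is pseudoeffective.
\end{proposition}
\begin{proof}
Write $\alpha=\sum_{j\leq l}\alpha_{jl}$ with $\alpha_{jl}$ in the span of $N_jN_l$.
We show that each term is such a sum.

\smallskip
(a) \emph{The terms $\alpha_{jj}$.}
The form $\alpha_{jj}$ is the restriction of $\alpha$ to $V_j$, so its matrix is positive semidefinite.
If $N_j$ is of kind (1) or $\dim V_j\leq2$, it is a non-negative multiple of $\theta_j^2$.
So let $\dim V_j\geq3$.

For kind (2) it suffices to write $\alpha_{jj}=\sum\eta_s\bar\eta_s$ with decomposable $\eta_s$.
If $\dim V_j=3$, every $(2,0)$-form is decomposable.
If $\dim V_j=4$, then $\alpha_{jj}=\alpha$ and Lemma \ref{Lem:Strong} applies.

For kind (3) we need the $\eta_s$ to be decomposable and to have real coefficients in the basis $du_{ab}$.
The matrix of $\alpha_{jj}$ is real, so we can choose them real, and this settles the case $\dim V_j=3$.
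If $\dim V_j=4$, consider the linear functional on real symmetric $6\times6$ matrices which sends $\eta\bar\eta$ to $(\eta,\eta)$ for real $\eta$.
It vanishes on products of two elements of $N_j$ of rank one, hence on $\alpha$.
So the real Gram matrix $(\eta_r,\eta_s)$ has trace zero.
After an orthogonal substitution of the $\eta_s$ it is diagonal.
Then all the forms $\eta=\sum\pm\eta_s$ are real and decomposable, and $\alpha$ is the average of the $\eta\bar\eta$.

Kind (4) is the situation of \cite[Thm.~B]{DELV}; here is a short argument.
Let $m$ be the linear map with $m(P\otimes Q)=(P(u)+P(v))(Q(u)+Q(v))$ for real symmetric $P$ and $Q$.
Write $\alpha=m(\rho)$ with $\rho$ invariant under exchange of the two factors.
By (\ref{Eq:Tensor}), $2\rho$ is a principal submatrix of the matrix of $\alpha$, so $\rho\geq0$.
Moreover $\rho$ equals its partial transpose.
Now apply $m$ to a decomposition of $\rho$ as in Theorem \ref{Thm:PPT} with real $P_s$ and $Q_s$.

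\smallskip
(b) \emph{The terms $\alpha_{jl}$ with $j\neq l$.}
Suppose first that one of the two spaces, say $N_j$, is a line.
Then $\alpha_{jl}=\theta_j\beta$ with $\beta\in N_l$.
On a plane spanned by a vector of $V_j$ and a vector of $V_l$ all other terms of $\alpha$ vanish.
Hence $\beta$ is semipositive.

Otherwise $V=V_1\oplus V_2$, where both summands have dimension two and are of kind (2) or (3), with coordinates $u$ and $v$.
The matrix $\rho$ of $\alpha_{12}$ in the basis $du_adv_c$ is a principal submatrix of that of $\alpha$, so $\rho\geq0$.
Let $\xi$ be a linear combination of the $du_ad\bar v_c$ and put $\gamma=\xi+\bar\xi$.
For $|\lambda|=1$, the map $(u,v)\mapsto(\lambda u,v)$ fixes $\alpha$ and $\theta$ and multiplies $\xi$ by $\lambda$.
Therefore $\alpha\theta\gamma=0$ and $\alpha\xi^2=0$, and (\ref{Eq:Index}) yields
\begin{equation}\label{Eq:Mixed}
\alpha_{12}\,\xi\bar\xi=\alpha\,\xi\bar\xi\leq0 .
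\end{equation}
Now reverse the complex structure of $V_2$, which does not change the orientation.
Then $\xi$ becomes a $(2,0)$-form.
Since $Q(v)=-Q^t(\bar v)$, the matrix of $-\alpha_{12}$ becomes the partial transpose of $\rho$.
By (\ref{Eq:Mixed}) this matrix is positive semidefinite.
Theorem \ref{Thm:PPT} finishes the proof, with real matrices taken in the factors of kind (3).
\end{proof}

\section{Amplification of Weil classes}\label{Sect:Weil}
Here we prove Theorem \ref{Thm:Weil}.
Let $X$ be \emph{of Weil type}.
This means that we are given an imaginary quadratic field $k\subset\End_\Q(X)$ which acts on $V$ with multiplicities $(2,2)$, and a polarization $\theta$ with $\lambda^*\theta=|\lambda|^2\theta$ for $\lambda\in k$.
Identify $k\otimes\R$ with $\C$ and choose coordinates such that
\begin{equation}\label{Eq:Coordinates}
\theta=\omega_1+\omega_2+\omega_3+\omega_4
\quad\mbox{and}\quad
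\lambda\cdot z=(\lambda z_1,\lambda z_2,\bar\lambda z_3,\bar\lambda z_4).
\end{equation}
Put
\[
h:=\tfrac12\theta^2=\sum_{i<j}\omega_i\omega_j,\qquad
w:=dz_1dz_2d\bar z_3d\bar z_4,\qquad
\alpha(c):=h+cw+\bar c\bar w .
\]
The space of Weil classes is $W_k=\bigwedge^4_kH^1(X,\Q)\subset H^4(X,\Q)$.
Its real span consists of the forms $cw+\bar c\bar w$ with $c\in\C$.
We have $w\bar w=1$, $w\omega_j=0$ and $\lambda^*w=\lambda^4w$.

\begin{theorem}[Markman {\cite[\S1.6]{Markman}}]\label{Thm:Markman}
On every abelian fourfold of Weil type, the classes in $W_k$ are algebraic.
\end{theorem}

Let $\zeta=e^{2\pi i/3}\in k\otimes\R$.
For $\nu\in\mathbb Z/3$ define $p_\nu\in\Hom(X\times X,X)\otimes\R$ by
\[
p_\nu(z,z')=z+\zeta^\nu\cdot z' ,
\]
where $\zeta$ acts as in (\ref{Eq:Coordinates}).
Forms on the second factor are marked with a prime.
For a form $\phi$ on $X\times X$, let $\langle\phi\rangle$ denote the coefficient of $\omega_1'\omega_2'\omega_3'\omega_4'$ in $\phi$.
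Up to a positive constant, this is the push-forward of $\phi$ to the first factor.
For $\alpha\in H^4(X,\R)$ we set
\[
T(\alpha):=\langle\,p_0^*\alpha\cdot p_1^*\alpha\cdot p_2^*\alpha\,\rangle\in H^4(X,\R).
\]
By Lemma \ref{Lem:Operations} (i), $T$ maps $\Psef^2(X)$ to itself.

\begin{proposition}\label{Prop:Cubic}
For all $c\in\C$ we have
\[
T(\alpha(c))=27\,(5+2|c|^2)\,h+27\,(6+|c|^2)\,(cw+\bar c\bar w).
\]
\end{proposition}
\begin{proof}
Put $(x_j,y_j):=(dz_j,\,i\,d\bar z_j)$ for $j=1,2$, and $(x_j,y_j):=(d\bar z_j,\,-i\,dz_j)$ for $j=3,4$.
Then
\[
\omega_j=x_jy_j,\qquad w=x_1x_2x_3x_4,\qquad\bar w=y_1y_2y_3y_4,
\]
and
\[
x_j^\nu:=p_\nu^*x_j=x_j+\zeta^\nu x_j',\qquad y_j^\nu:=p_\nu^*y_j=y_j+\zeta^{-\nu}y_j' .
\]
We expand $T(\alpha(c))$ into monomials in these forms.
A monomial can contribute only if every index $j$ occurs once or twice among its $x$'s, and once or twice among its $y$'s.
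For $1$-forms one has $a_1a_2a_3a_4\,b_1b_2b_3b_4=\prod_ja_jb_j$, so no signs arise below when we group the factors by their index.

For a single index, which we suppress, let $\langle\cdot\rangle$ be the coefficient of $x'y'$.
From $x^\mu x^\nu=(\zeta^\nu-\zeta^\mu)xx'$ and $y^\mu y^\nu=(\zeta^{-\nu}-\zeta^{-\mu})yy'$ we get
\begin{align}
\langle x^\mu y^\nu\rangle&=\zeta^{\mu-\nu},\label{Eq:One}\\
\langle x^\mu\cdot x^\nu y^\nu\rangle&=(1-\zeta^{\mu-\nu})\,x,\label{Eq:Two}\\
\langle x^\mu y^\nu\cdot x^\kappa y^\kappa\rangle&=(1-\zeta^{\mu-\kappa})(1-\zeta^{\kappa-\nu})\,xy.\label{Eq:Three}
\end{align}
Now let $\{\mu,\nu,\kappa\}=\mathbb Z/3$.
There are four products to compute.

\smallskip
(a) $\langle p_0^*h\cdot p_1^*h\cdot p_2^*h\rangle=135\,h$.
Each factor contributes a pair of indices.
To obtain $\omega_1\omega_2$, the indices $1,2$ must occur twice and $3,4$ once.
The three pairs are then $\{12,12,34\}$, $\{12,13,24\}$ or $\{12,14,23\}$, in $3+6+6=15$ orders.
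By (\ref{Eq:One}) and (\ref{Eq:Three}) each order gives $|1-\zeta|^4\omega_1\omega_2=9\,\omega_1\omega_2$.
The other $\omega_i\omega_j$ are treated alike.

\smallskip
(b) $\langle p_\mu^*w\cdot p_\nu^*h\cdot p_\kappa^*h\rangle=54\,w$.
The two pairs must be complementary, which leaves $6$ choices.
By (\ref{Eq:Two}) each gives $(1-\zeta)^2(1-\zeta^2)^2w=9\,w$.

\smallskip
(c) $\langle p_\mu^*w\cdot p_\nu^*\bar w\cdot p_\kappa^*h\rangle=9\,h$.
Here $\mu-\kappa=\kappa-\nu=:e$ is non-zero in $\mathbb Z/3$, and $(1-\zeta^e)^2=-3\zeta^e$.
By (\ref{Eq:One}) and (\ref{Eq:Three}), the coefficient of each $\omega_i\omega_j$ is $(1-\zeta^e)^4\zeta^{4e}=9\zeta^{6e}=9$.

\smallskip
(d) $\langle p_\mu^*w\cdot p_\nu^*w\cdot p_\kappa^*\bar w\rangle=9\,w$.
Indeed $p_\mu^*w\cdot p_\nu^*w=(\zeta^\nu-\zeta^\mu)^4\,ww'$, and only the term $\zeta^{-4\kappa}\bar w'$ of $p_\kappa^*\bar w$ contributes.
The coefficient is $(\zeta-\zeta^2)^4=9$.

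\smallskip
The products with factors $w,w,h$ or $w,w,w$ contain fewer than four $y$'s and give zero.
All remaining products are complex conjugates of those considered.
Counting the positions of the factors, we find that the coefficient of $h$ is $135+6\cdot9\,|c|^2$, and that of $w$ is $3\cdot54\,c+3\cdot9\,c|c|^2$.
\end{proof}

\begin{theorem}\label{Thm:Weil}
On any abelian fourfold of Weil type, the class $\frac12\theta^2+cw+\bar c\bar w$ is pseudoeffective if and only if $|c|\leq1$.
\end{theorem}
\begin{proof}
The set of those $c$ for which $\alpha(c)$ is pseudoeffective is closed and convex.
It is invariant under rotations, because $\lambda^*\alpha(c)=\alpha(\lambda^4c)$ for $|\lambda|=1$.
So it is a closed disc around $0$, say of radius $r$.

Condition (H1) is closed and convex, so it holds for all pseudoeffective classes.
For $\eta=a\,dz_{12}+b\,dz_{34}$ we have
\begin{equation}\label{Eq:Eta}
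\eta\bar\eta=|a|^2\omega_1\omega_2+|b|^2\omega_3\omega_4+a\bar b\,w+\bar ab\,\bar w,
\end{equation}
hence $\alpha(c)\eta\bar\eta=|a|^2+|b|^2+2\Real(\bar ca\bar b)$.
This shows $r\leq1$.
Theorem \ref{Thm:Markman} and Lemma \ref{Lem:Operations} (ii) show $r>0$.

The class $T(\alpha(r))$ is pseudoeffective.
By Proposition \ref{Prop:Cubic} it is a positive multiple of $\alpha(r')$, where
\[
r'=r\,\frac{6+r^2}{5+2r^2}=r+\frac{r(1-r^2)}{5+2r^2}.
\]
Since $r'\leq r$ and $0<r\leq1$, we conclude that $r=1$.
\end{proof}

\section{Pseudoeffective cones of abelian fourfolds}\label{Sect:Cone}
We first recall which fourfolds have exceptional Hodge classes.
They fall into two groups, which we treat in Sections \ref{Subsect:Comm} and \ref{Subsect:Quat}.
The answer to (Q) follows in Section \ref{Subsect:Answer}.

\begin{theorem}[Moonen-Zarhin {\cite[Thm.~0.1]{MZ}}]\label{Thm:MZ}
Let $X$ be an abelian fourfold.
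The space $B^2(X)$ is spanned by products of divisor classes, except in the following cases:
\begin{itemize}
\item[(a)] $X$ is isogenous to $E\times Y$, where $E$ is an elliptic curve with complex multiplication by $k$, and $Y$ is a simple threefold with $k\hookrightarrow\End_\Q(Y)$.
\item[(b)] $X$ is simple, and $\End_\Q(X)$ is a field containing an imaginary quadratic field $k$ which acts with multiplicities $(2,2)$.
\item[(c)] $X$ is simple, and $\End_\Q(X)$ is a definite quaternion algebra over $\Q$.
\end{itemize}
In cases (a) and (b), it is spanned by these products and by $W_k$, for an embedding $k\subset\End_\Q(X)$ with multiplicities $(2,2)$.
In case (c), it is spanned by these products and by the $W_k$ for all quadratic subfields $k\subset\End_\Q(X)$.
\end{theorem}

We shall test (\ref{Eq:Index}) on the forms
\begin{equation}\label{Eq:Xi}
\xi=a\,dz_1d\bar z_3+b\,dz_4d\bar z_2,\qquad
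\xi\bar\xi=-|a|^2\omega_1\omega_3-|b|^2\omega_2\omega_4+a\bar b\,w+\bar ab\,\bar w .
\end{equation}
Note that $\xi^2$ has product zero with $w$, $\bar w$ and all $\omega_i\omega_j$, and that $\xi$ has product zero with all $\omega_i\omega_j\omega_l$.

\subsection{Commutative endomorphism algebras}\label{Subsect:Comm}
In cases (a) and (b) the algebra $\End_\Q(X)$ is a product of CM-fields (see \cite[(2.3)]{MZ} for the threefold $Y$).
So $D$ is a product of copies of $\C$, and every polarization is compatible with $k$.
We can choose the coordinates (\ref{Eq:Coordinates}) such that all of $D$ is diagonal.
The spaces $V_j$ of Lemma \ref{Lem:Blocks} then define a partition of $\{1,2,3,4\}$, and all $N_j$ are of kind (1).
Let $\Pi$ be the group of permutations which preserve each part.
By Theorem \ref{Thm:MZ}, $B^2(X)$ consists of the classes
\begin{equation}\label{Eq:General}
\alpha=\sum_{i<j}a_{ij}\,\omega_i\omega_j+cw+\bar c\bar w
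\end{equation}
with $c\in\C$ and with real $\Pi$-invariant coefficients $a_{ij}=a_{ji}$.

\begin{proposition}\label{Prop:Commutative}
In cases (a) and (b), a Hodge class (\ref{Eq:General}) is pseudoeffective if and only if
\begin{equation}\label{Eq:Cone}
a_{ij}\geq0\ \mbox{ for all }i<j
\quad\mbox{and}\quad
|c|^2\leq\min\{a_{12}a_{34},\,a_{13}a_{24},\,a_{14}a_{23}\}.
\end{equation}
Every Hodge-Riemann class in $B^2(X)$ satisfies these inequalities.
\end{proposition}
\begin{proof}
Let $\alpha$ be a Hodge-Riemann class.
By (H1) and (\ref{Eq:Eta}) we have $a_{ij}\geq0$ and $|c|^2\leq a_{12}a_{34}$.
For $\xi$ as in (\ref{Eq:Xi}) and $\gamma=\xi+\bar\xi$ we have $\alpha\theta\gamma=0$.
Hence
\[
0\geq\tfrac12\alpha\gamma^2=-a_{24}|a|^2-a_{13}|b|^2+2\Real(\bar ca\bar b)
\]
for all $a,b\in\C$, which gives $|c|^2\leq a_{13}a_{24}$.
Exchanging $z_3$ and $z_4$ gives $|c|^2\leq a_{14}a_{23}$.

In particular (\ref{Eq:Cone}) holds for the class of every irreducible surface.
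These inequalities say that three Hermitian $2\times2$ matrices, depending linearly on $\alpha$, are positive semidefinite.
So they define a closed convex cone, and they hold on all of $\Psef^2(X)$.

Conversely, assume (\ref{Eq:Cone}).
If $c=0$, then $\alpha$ is a non-negative combination of the products $\theta_j\theta_l$ and is pseudoeffective.
If $c\neq0$, all $a_{ij}$ are positive.
For $\{i,j,l,m\}=\{1,2,3,4\}$ put
\[
b_{ij}:=|c|\sqrt{a_{ij}/a_{lm}}
\quad\mbox{and}\quad
t_i:=\sqrt{b_{ij}b_{il}b_{im}}\,/\,|c| .
\]
Then $b_{ij}\leq a_{ij}$ and $b_{ij}b_{lm}=|c|^2$.
It follows that $t_it_j=b_{ij}$ and $t_1t_2t_3t_4=|c|^2$.
The $b_{ij}$ and the $t_i$ are $\Pi$-invariant, so $g:=\diag(\sqrt{t_1},\dots,\sqrt{t_4})$ is a real scalar on each $V_j$ and belongs to $D$.
We obtain
\[
\alpha=g^*\alpha(c/|c|)+\sum_{i<j}(a_{ij}-b_{ij})\,\omega_i\omega_j .
\]
The first term is pseudoeffective by Theorem \ref{Thm:Weil} and Lemma \ref{Lem:Operations} (i), and the second by the case $c=0$.
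\end{proof}

\begin{remark}
Strong positivity cannot take the place of (H2).
Suppose that $X$ is of CM-type, so that $\Pi$ is trivial.
Average $\eta\bar\eta$ for $\eta=(dz_1+s\,dz_3)(dz_2+\bar s\,dz_4)$ over the three cube roots of unity $s$.
The result is a strongly positive class of the form (\ref{Eq:General}) with $c=1$ and $a_{13}=0$, and it violates (\ref{Eq:Cone}).
\end{remark}

\subsection{Definite quaternion algebras}\label{Subsect:Quat}
In case (c) we have $D=\mathbb H$ and $B^1(X)=\R\theta$.
The group $SU(2)$ of elements of norm one preserves $\theta$, and $V$ is the sum of two copies of its standard representation.
Choose orthonormal coordinates $(z_1,z_3)$ and $(z_2,z_4)$ on the two copies, in which $SU(2)$ acts by the same matrices and some quadratic subfield $k\subset\End_\Q(X)$ acts as in (\ref{Eq:Coordinates}).

Let $\mathcal W$ be the real span of the $SU(2)$-orbit of $w+\bar w$.
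All subfields of $\mathbb H$ isomorphic to $\C$ are conjugate, and $\theta\mathcal W=0$.
So Theorem \ref{Thm:MZ} gives
\[
B^2(X)=\R h\oplus\mathcal W .
\]
For a traceless Hermitian matrix
$\sigma=\left(\begin{smallmatrix}r&s\\\bar s&-r\end{smallmatrix}\right)$
put
\[
|\sigma|^2:=r^2+|s|^2
\quad\mbox{and}\quad
\gamma_\pm(\sigma):=\sigma(z_1,z_3)\pm\sigma(z_2,z_4).
\]
These matrices form a Euclidean $3$-space.
The group $SU(2)$ acts on it through $SO(3)$ in such a way that both maps $\gamma_\pm$ are equivariant.
To $\beta\in\mathcal W$ we attach the quadratic form
\[
q_\beta(\sigma):=\tfrac14\,\beta\,\gamma_+(\sigma)^2 .
\]

\begin{lemma}\label{Lem:Quadratic}
The map $\beta\mapsto q_\beta$ is an equivariant isomorphism from $\mathcal W$ onto the space of traceless quadratic forms.
It sends $w+\bar w$ to a form with eigenvalues $1,-1,0$.
For $\alpha=th+\beta$ we have
\begin{equation}\label{Eq:Test}
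\alpha\,\theta\,\gamma_\pm(\sigma)=0
\quad\mbox{and}\quad
\alpha\,\gamma_\pm(\sigma)^2=-4t|\sigma|^2\pm4q_\beta(\sigma).
\end{equation}
\end{lemma}
\begin{proof}
We have $\gamma_\pm(\sigma)=r(\omega_1-\omega_3)\pm r(\omega_2-\omega_4)+\xi+\bar\xi$, where $\xi$ is as in (\ref{Eq:Xi}) with $a=is$ and $b=\pm i\bar s$.
It follows that
\[
h\theta\gamma_\pm(\sigma)=0,\qquad
h\gamma_\pm(\sigma)^2=-4|\sigma|^2,\qquad
(w+\bar w)\gamma_\pm(\sigma)^2=\pm4\Real(s^2).
\]
By equivariance and linearity this proves (\ref{Eq:Test}).
The form $q_{w+\bar w}=\Real(s^2)$ has eigenvalues $1,-1,0$, and its rotations span the five-dimensional space of traceless forms.

It remains to see that $\dim\mathcal W\leq5$.
If $g\in SU(2)$ has first row $(a,b)$, then
\[
g^*w=(a\,dz_1+b\,dz_3)(a\,dz_2+b\,dz_4)(a\,d\bar z_3-b\,d\bar z_1)(a\,d\bar z_4-b\,d\bar z_2).
\]
This is homogeneous of degree four in $(a,b)$, and it equals $\bar w$ for $(a,b)=(0,1)$.
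So the orbits of $w$ and $\bar w$ together span a complex space of dimension at most five.
\end{proof}

\begin{proposition}\label{Prop:Quaternion}
In case (c), a class $th+\beta$ with $\beta\in\mathcal W$ is pseudoeffective if and only if all eigenvalues of $q_\beta$ have absolute value at most $t$.
Every Hodge-Riemann class in $B^2(X)$ satisfies this condition.
\end{proposition}
\begin{proof}
For a Hodge-Riemann class, (\ref{Eq:Index}) and (\ref{Eq:Test}) give $|q_\beta(\sigma)|\leq t|\sigma|^2$.
This condition is closed and convex, so it holds on $\Psef^2(X)$.

Conversely, assume the condition and diagonalize $q_\beta$ in an orthonormal basis.
Its triple of eigenvalues lies in the hexagon
\[
\{(\lambda_1,\lambda_2,\lambda_3)\mid\lambda_1+\lambda_2+\lambda_3=0,\ |\lambda_i|\leq t\},
\]
whose vertices are the permutations of $(t,-t,0)$.
By Lemma \ref{Lem:Quadratic}, $th+\beta$ is therefore a convex combination of classes $t\,g^*\alpha(1)$ with $g\in SU(2)$.
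These are pseudoeffective by Theorem \ref{Thm:Weil} and Lemma \ref{Lem:Operations} (i).
\end{proof}

\subsection{The Hodge index theorem and effective surfaces}\label{Subsect:Answer}
We can now put the three cases together.

\begin{theorem}\label{Thm:Main}
Let $X$ be a complex abelian fourfold. Every Hodge-Riemann class in $B^2(X)$ is pseudoeffective, and these classes generate $\Psef^2(X)$ as a closed convex cone.
\end{theorem}
\begin{proof}
By Theorem \ref{Thm:MZ}, one of Propositions \ref{Prop:Divisors}, \ref{Prop:Commutative} and \ref{Prop:Quaternion} applies and gives the first claim.
The second follows, because the class of an irreducible surface is a Hodge-Riemann class.
\end{proof}

Recall that a class in $B^2(X)$ is \emph{nef} if its intersection number with every surface is non-negative.
The nef cones are obtained by duality.
We state the result for the fourfolds of Picard number one with exceptional classes.

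\begin{corollary}\label{Cor:Nef}
In case (b) with $\End_\Q(X)=k$, the class $th+cw+\bar c\bar w$ is nef if and only if $|c|\leq3t$.
In case (c), the class $th+\beta$ is nef if and only if the largest and the smallest eigenvalue of $q_\beta$ differ by at most $6t$.
\end{corollary}
\begin{proof}
We have $h^2=6$.
In the first case $\Psef^2(X)$ is generated by the $\alpha(u)$ with $|u|=1$, and the intersection numbers are $6t+2\Real(c\bar u)$.
In the second case it is generated by the $g^*\alpha(1)$ with $g\in SU(2)$.
Since $\mathcal W$ is irreducible and $(w+\bar w)^2=2$, we have $\beta\beta'=\tr(q_\beta q_{\beta'})$ on $\mathcal W$.
The minimum of the intersection numbers is thus $6t+\lambda_{\min}(q_\beta)-\lambda_{\max}(q_\beta)$.
\end{proof}

\begin{corollary}\label{Cor:Effective}
Let $\alpha\in H^4(X,\Q)$ be a Hodge class on an abelian fourfold. If $\alpha\eta\bar\eta$ is positive definite on $H^{2,0}(X)$ and $\alpha\gamma^2$ has signature $(1,15)$ on $H^{1,1}(X,\R)$, then a positive multiple of $\alpha$ is the class of an effective cycle.
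\end{corollary}
\begin{proof}
The hypotheses are open conditions, so $\alpha$ is an interior point of $\Psef^2(X)\subset B^2(X)$ by Theorem \ref{Thm:Main}.
An interior point of the closure of a convex cone belongs to the cone itself.
Hence $\alpha$ is a non-negative real combination of finitely many classes of surfaces.
All these classes are rational, so the coefficients can be chosen rational.
\end{proof}

\end{document}
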